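\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\trho}{\widetilde\rho}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Hydrodynamics of the multilane exclusion process\\ on every interlane time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the exclusion process on $n$ parallel lanes, with longitudinal jumps speeded up by $N$ and lane changes by $\theta(N)$. Amir, Bahadoran, Busani and Saada derived a scalar conservation law for the total density when lane changes are reversible, longitudinal jumps are nearest-neighbour, and $\theta(N)$ exceeds a power of $N$ determined by the lane graph. We remove these three hypotheses. \textit{(i)} If $\theta(N)\to\infty$ and $\theta(N)/N\to\kappa\in[0,\infty]$, the total density follows a scalar conservation law, for every weakly irreducible interlane kernel and for longitudinal kernels with a first moment. The flux is continuous in $\kappa$, and can depend on $\kappa$ in the absence of reversibility. \textit{(ii)} If $\theta(N)$ has a finite limit, the lane densities follow a weakly coupled system of balance laws, as these authors conjectured. We also obtain local equilibrium results.
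\end{abstract}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) is the basic particle model of traffic on a single lane. Under hyperbolic scaling, its density follows the entropy solution of $\partial_tu+\partial_x[u(1-u)]=0$. This goes back to \cite{Rost} for a step profile and to \cite{Rez91} for general profiles.

In the multilane exclusion process, each of $n$ lanes carries its own exclusion process, and particles change lanes according to a kernel $q$. Its invariant measures were studied in \cite{ABBS0}. Its hydrodynamics were studied in \cite{ABBS}, for the generator
\[
NL_h+\theta(N)L_v,
\]
where $L_h$ produces the longitudinal jumps and $L_v$ the lane changes. The main result there, \cite[Theorem 3.1]{ABBS}, gives a scalar conservation law for the total density, together with local equilibrium. It assumes that longitudinal jumps are nearest-neighbour, that $q$ is reversible on each of its classes, and that
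\begin{equation}\label{old}
\theta(N)\gg N^{1-1/m^*}.
\end{equation}
The integer $m^*$ depends on the graph of $q$. It equals $1$ only when every two lanes are adjacent, and is about $n^2/4$ for $n$ lanes side by side. For bounded $\theta(N)$, a system of balance laws is conjectured in \cite[Remark 3.5]{ABBS}.

Attractive systems with a fixed generator and without explicit invariant measures were treated in \cite{Sep,Rez01,BGRS02,BGRS06}; see the review \cite{BGRS17}. These results were extended to kernels with a third moment and positive mean in \cite{MRS}. They do not cover a generator that degenerates with $N$. A scalar balance law was derived from exclusion with a weak source in \cite{XZ}.

Our first result (Theorem \ref{th:hydro}) is the hydrodynamic limit for every sequence $\theta(N)\to\infty$ such that $\theta(N)/N$ has a limit $\kappa\in[0,\infty]$. It requires no reversibility, and only a first moment of the longitudinal kernels. In the reversible case the flux is that of \cite{ABBS} for all $\kappa$, so that \eqref{old} is simply replaced by $\theta(N)\to\infty$. In general there is a continuous family of fluxes $G_\kappa$, which need not be constant (Example \ref{ex:cycle}). Our second result (Theorem \ref{th:le}) extends the local equilibrium statements of \cite{ABBS} to the same range of $\theta(N)$, and gives a version for arbitrary initial states. The third (Theorem \ref{th:balance}) proves the conjecture for bounded $\theta(N)$. Up to subsequences, all choices of $\theta(N)$ are thus covered.

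One point is left incomplete. Without product invariant measures, we prove local equilibrium only at densities around which the flux is not affine. As in \cite{BGRS06}, we do not know whether an ergodic equilibrium exists at every density when $\kappa>0$. The hydrodynamic limit itself has no such restriction.

Let us outline the method. Condition \eqref{old} comes from the proof of macroscopic stability, a property introduced in \cite{BM}, where one follows individual discrepancies until they coalesce. We use instead a quadratic functional of all the discrepancies. It reduces macroscopic stability to the statement that two coupled processes are locally ordered \emph{on average} in space and time. For $\kappa>0$, this ordering follows from Liggett's coupling argument \cite{Lig76}. For $\kappa=0$, we combine that argument with Yau's relative entropy method \cite{Yau}, used only on the time scale of lane changes. Stability yields a comparison with affine height functions on a mesoscopic scale, and an exponential moment bound carries it to the macroscopic scale. The limit is then identified as a viscosity solution, in the manner of \cite{BS,Rez01,Zhang}. For bounded $\theta(N)$ we follow the scheme of \cite{Rez91}, based on \cite{Kru,DiP}, with solutions of an ordinary differential equation in place of Kru\v{z}kov's constants.

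Section \ref{sec:model} describes the model and its equilibria. Section \ref{sec:results} contains the main results and Section \ref{sec:ex} some examples. The statements on equilibria are proved in Section \ref{sec:eq}, and the main results in Sections \ref{sec:hydro}--\ref{sec:balance}.

\section{Multilane exclusion processes and their equilibrium measures}\label{sec:model}

\subsection{The process}
Let $W=\{0,\dots,n-1\}$ and $\mathcal X=\{0,1\}^{\Z\times W}$. We write $\eta^i(z)=\eta(z,i)$ and $\bar\eta(z)=\sum_i\eta^i(z)$, and call $\{z\}\times W$ a \emph{layer}. The shift by $z$ is $\tau_z$. Given nonnegative rates $Q_i(y)$ and $q(i,j)$, with $Q_i(0)=q(i,i)=0$, set
\begin{align*}
L_hg(\eta)&=\sum_{i,z,y}Q_i(y)\,\eta^i(z)(1-\eta^i(z+y))\,[g(\eta^{(z,i),(z+y,i)})-g(\eta)],\\
L_vg(\eta)&=\sum_{z,i,j}q(i,j)\,\eta^i(z)(1-\eta^j(z))\,[g(\eta^{(z,i),(z,j)})-g(\eta)],
\end{align*}
where $\eta^{x,x'}$ is obtained by moving a particle from $x$ to $x'$. For $\eps>0$, let $L^\eps=L_h+\eps L_v$. Local functions form a core for these generators \cite{Lig85}.

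The process is built from independent Poisson clocks on the oriented edges. Using the same clocks for two processes $\eta,\xi$ gives the \emph{basic coupling}, which preserves order. A site with $\eta>\xi$ carries a \emph{blue} discrepancy, and a site with $\eta<\xi$ a \emph{red} one. Discrepancies move but are never created. When a clock rings between two opposite discrepancies, the one at the source jumps onto the other and both disappear. This is a \emph{coalescence}. We denote by $D(z)$ the number of discrepancies in layer $z$.

\subsection{Assumptions}
The following is in force throughout.
\begin{assumption}\label{ass}
(i) For each $i$, $\sum_y|y|Q_i(y)<\infty$, and the support of $Q_i$ generates the group $\Z$.

(ii) The kernel $q$ is weakly irreducible: for $i\neq j$, there is a $q$-path from $i$ to $j$ or from $j$ to $i$.
\end{assumption}
We set
\[
\gamma_i=\sum_yyQ_i(y),\quad f_i(r)=\gamma_ir(1-r),\quad Q^*(y)=\sum_i[Q_i(y)+Q_i(-y)],\quad v=\sum_y|y|Q^*(y).
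\]
By (ii), the communicating classes of $q$ can be labelled $\C_1,\C_2,\dots$ so that edges between classes go towards lower labels, and some edge leads from $\C_{\alpha+1}$ to $\C_\alpha$. Let $n_\alpha=|\C_1|+\dots+|\C_\alpha|$ and $n_0=0$.

\subsection{Equilibrium measures}
For $\vec\rho\in[0,1]^n$, let $\nu^{\vec\rho}$ be the product measure with density $\rho_i$ on lane $i$. It is invariant for $L_h$. Define
\[
c_i(\vec\rho)=\sum_j\big[q(j,i)\rho_j(1-\rho_i)-q(i,j)\rho_i(1-\rho_j)\big],\qquad \F=\{\vec\rho\in[0,1]^n:\ c(\vec\rho)=0\}.
\]
\begin{proposition}\label{pr:F}
For each $\rho\in[0,n]$, the set $\F$ contains exactly one vector $\trho(\rho)$ with sum $\rho$. If $i\in\C_\alpha$, then $\trho_i$ is continuous, equal to $0$ on $[0,n_{\alpha-1}]$, strictly increasing on $[n_{\alpha-1},n_\alpha]$, and equal to $1$ on $[n_\alpha,n]$.
\end{proposition}

The exclusion process on $W$ with kernel $q$ and $k$ particles has a unique invariant law $\pi_k$ (see Section \ref{sec:eq}). Let $\pi_k(i)$ be the probability that lane $i$ is occupied under $\pi_k$. The \emph{averaged process} lives on $\{0,\dots,n\}^\Z$, and moves a particle from $z$ to $z+y$ at rate
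\[
\sum_iQ_i(y)\,\pi_{\bar\eta(z)}(i)\,\big(1-\pi_{\bar\eta(z+y)}(i)\big).
\]
The \emph{lift} to $\mathcal X$ of a law on $\{0,\dots,n\}^\Z$ is obtained by filling the layers independently according to $\pi_{\bar\eta(z)}$. We define $\I_\kappa$ as the set of
\begin{itemize}
\item mixtures of the measures $\nu^{\vec\rho}$, $\vec\rho\in\F$, if $\kappa=0$;
\item shift-invariant measures that are invariant for $L^\kappa$, if $0<\kappa<\infty$;
\item lifts of shift-invariant measures that are invariant for the averaged process, if $\kappa=\infty$.
\end{itemize}
The next statement is the analogue of \cite[Proposition 3.1]{BGRS06}.

\begin{proposition}\label{pr:I}
For each $\kappa\in[0,\infty]$, there are a closed set $\mathcal R_\kappa\subset[0,n]$ containing $0$ and $n$, and shift-ergodic measures $\nu^\kappa_\rho$, $\rho\in\mathcal R_\kappa$, with $\nu^\kappa_\rho(\bar\eta(0))=\rho$, whose mixtures form $\I_\kappa$. If $\rho\le\rho'$, then $\nu^\kappa_\rho$ and $\nu^\kappa_{\rho'}$ have a shift-invariant coupling with $\eta\le\xi$.
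\end{proposition}

The current across the bond $(0,1)$ is the continuous function
\[
\mathsf j(\eta)=\sum_i\sum_{z\le0<z'}\big[Q_i(z'-z)\eta^i(z)(1-\eta^i(z'))-Q_i(z-z')\eta^i(z')(1-\eta^i(z))\big].
\]
Set $G_\kappa(\rho)=\nu^\kappa_\rho(\mathsf j)$ on $\mathcal R_\kappa$, and interpolate linearly in the gaps of $\mathcal R_\kappa$. The ordered couplings show that $G_\kappa$ is $v$-Lipschitz. For $\kappa=0$,
\begin{equation}\label{G0}
\mathcal R_0=[0,n],\qquad \nu^0_\rho=\nu^{\trho(\rho)},\qquad G_0(\rho)=\sum_if_i(\trho_i(\rho)).
\end{equation}
We shall sometimes consider the additional condition
\begin{equation}\label{P}
\nu^{\vec\rho}\text{ is invariant for }L_v\text{ whenever }\vec\rho\in\F.\tag{P}
\end{equation}
Under \eqref{P}, $\nu^0_\rho$ belongs to every $\I_\kappa$. Hence $\nu^\kappa_\rho=\nu^0_\rho$ and $G_\kappa=G_0$ for all $\kappa$.

\section{Hydrodynamics, local equilibrium and balance laws}\label{sec:results}

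\subsection{Definitions}
A sequence of random configurations $\eta^N$ has \emph{density profile} $u$ if $N^{-1}\sum_z\varphi(z/N)\bar\eta^N(z)\to\int\varphi u$ in probability for every $\varphi\in C_c(\R)$. \emph{Lane profiles} $\vec u=(u_i)$ are defined in the same way on each lane. The sequence is a \emph{local Gibbs state} with lane profiles $\vec u$ if its laws are product measures and $\E\,\eta^N(\lfloor Nx\rfloor,i)\to u_i(x)$ in $L^1_{\rm loc}$. It satisfies \emph{weak local equilibrium} with measures $(\mu_x)$ if, for every local $g$ and $\varphi\in C_c(\R)$,
\[
N^{-1}\sum_z\varphi(z/N)\,\tau_zg(\eta^N)\longrightarrow\int\varphi(x)\,\mu_x(g)\,dx\quad\text{in probability.}
\]
A density is \emph{regular} if it lies in no open subinterval of $[0,n]$ on which $G_\kappa$ is affine. Regular densities belong to $\mathcal R_\kappa$.

In this section $\theta(N)>0$, and $(\eta^N_t)$ has generator $L^{\theta(N)/N}$. Thus $(\eta^N_{Nt})$ has generator $NL_h+\theta(N)L_v$.

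\subsection{Hydrodynamic limit and local equilibrium}
\begin{theorem}\label{th:hydro}
Assume that $\theta(N)\to\infty$, that $\theta(N)/N\to\kappa\in[0,\infty]$, and that $\eta^N_0$ has density profile $u_0$. Let $u$ be the entropy solution of
\begin{equation}\label{law}
\partial_tu+\partial_xG_\kappa(u)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
Then, for all $T>0$ and $\varphi\in C_c(\R)$,
\[
\sup_{t\le T}\Big|N^{-1}\sum_z\varphi(z/N)\,\bar\eta^N_{Nt}(z)-\int\varphi(x)u(t,x)\,dx\Big|\longrightarrow0\quad\text{in probability.}
\]
The map $\kappa\mapsto G_\kappa$ is continuous from $[0,\infty]$ to $C([0,n])$.
\end{theorem}

\begin{theorem}\label{th:le}
In the setting of Theorem \ref{th:hydro}, fix $t>0$.

(i) If $u(t,x)$ is regular for a.e.\ $x$, then $\eta^N_{Nt}$ satisfies weak local equilibrium with measures $\nu^\kappa_{u(t,x)}$.

(ii) The same conclusion holds, without regularity, if \eqref{P} holds and $\eta^N_0$ is a local Gibbs state with lane profiles $\trho(u_0)$.

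(iii) In either case, suppose also that the law of $\tau_z\eta^N_0$ is stochastically monotone in $z$. Then the law of $\tau_{\lfloor Nx\rfloor}\eta^N_{Nt}$ converges to $\nu^\kappa_{u(t,x)}$ at every continuity point $x$ of $u(t,\cdot)$.
\end{theorem}

Under \eqref{P} the conclusions do not depend on $\kappa$. By taking subsequences, both theorems then hold under the sole condition $\theta(N)\to\infty$.

\subsection{Bounded interlane rate}
For $\vartheta\in[0,\infty)$, consider the system
\begin{equation}\label{system}
\partial_tu_i+\partial_xf_i(u_i)=\vartheta\,c_i(\vec u),\qquad i\in W .
\end{equation}
An entropy solution is a $[0,1]^n$-valued function $\vec u\in C([0,\infty);L^1_{\rm loc})$ such that each $u_i$ is a Kru\v{z}kov entropy solution of the $i$-th equation, with the right-hand side regarded as a given source. For each measurable datum $\vec u_0:\R\to[0,1]^n$ there is exactly one such solution; see \cite{HN} and \cite[Appendix B]{ABBS}.

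\begin{theorem}\label{th:balance}
Assume that $\theta(N)\to\vartheta<\infty$ and that $\eta^N_0$ has lane profiles $\vec u_0$. Assume also that either (a) $\eta^N_0$ is a local Gibbs state, or (b) $\gamma_i\ne0$ for all $i$. Then for every $t>0$, $\eta^N_{Nt}$ satisfies weak local equilibrium with measures $\nu^{\vec u(t,x)}$, where $\vec u$ is the entropy solution of \eqref{system} with datum $\vec u_0$. In particular it has lane profiles $\vec u(t,\cdot)$.
\end{theorem}

\section{Examples}\label{sec:ex}

\begin{example}[Reversible kernels]
Suppose that $q$ is reversible on each class. By \cite[Proposition 2.1]{ABBS}, the relations $q(i,j)\rho_i(1-\rho_j)=q(j,i)\rho_j(1-\rho_i)$ have a solution with any prescribed sum. By Proposition \ref{pr:F}, these solutions exhaust $\F$, so \eqref{P} holds. Riemann product measures are stochastically monotone under shifts. Hence all three parts of \cite[Theorem 3.1]{ABBS} hold as soon as $\theta(N)\to\infty$.
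\end{example}

\begin{example}[Weak coupling]
Let $\kappa=0$ and let $q$ be arbitrary. On $(0,1)^{\C_\alpha}$, the Jacobian of the field $c$ of the class $\C_\alpha$ is the transpose of an irreducible Markov generator. Its kernel is therefore spanned by a positive vector, and by the implicit function theorem $\trho$ is analytic on $(n_{\alpha-1},n_\alpha)$. Since $G_0$ vanishes at both endpoints, it is either zero on this interval or affine on no subinterval. For instance, all densities are regular if all $\gamma_i$ are positive. Theorem \ref{th:le}(i) then gives the lane profiles $\trho(u(t,\cdot))$ from any initial state with profile $u_0$.
\end{example}

\begin{example}[The flux can depend on $\kappa$]\label{ex:cycle}
Take $n=3$, with $q(0,1)=q(1,2)=2$, $q(2,0)=1$ and no other lane changes. Lane $0$ is a TASEP of rate $1$, and lanes $1,2$ are TASEPs of rate $\delta$ in the same direction. The vector $(\frac12,\frac{1+\sqrt{17}}8,\frac{7-\sqrt{17}}4)$ belongs to $\F$ and has sum $\rho^\circ=\frac{19-\sqrt{17}}8$. Thus $G_0(\rho^\circ)\ge1/4$.

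At $\delta=0$, the averaged process has rates $a_k(1-a_l)$, where $(a_0,\dots,a_3)=(0,\frac14,\frac12,1)$. The product measures with one-site weights $(1,4\lambda,6\lambda^2,3\lambda^3)$, $\lambda\in[0,\infty]$, are invariant \cite{Coc} and cover all densities. Every shift-invariant stationary measure is a mixture of them, since the proof of Proposition \ref{pr:I} for $\kappa=\infty$ uses only one moving lane per class. Their current is $\lambda/(1+\lambda)^2$. This equals $1/4$ only at $\lambda=1$, where the density is $25/14\neq\rho^\circ$.

Now $G_\infty(\rho^\circ)$ is the current of an element of $\I_\infty$ with mean density $\rho^\circ$. Taking weak limits of these measures gives $\limsup_{\delta\to0}G_\infty(\rho^\circ)<1/4$. So $G_\infty\ne G_0$ for small $\delta$.
\end{example}

\begin{example}[Lanes without drift]
One cannot drop both (a) and (b) in Theorem \ref{th:balance}. Take two lanes with zero drift, $q(0,1)>0=q(1,0)$, and $\vartheta>0$. A profile alternating between $(1,1)$ and $(0,0)$ on intervals of length $\delta$ is a stationary solution of \eqref{system}. Let $\delta\to0$ slowly with $N$. By case (a), this gives processes whose lane profiles are $(\frac12,\frac12)$ at times $0$ and $t$, although $c(\frac12,\frac12)\neq0$.
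\end{example}

\section{Proofs of Propositions \ref{pr:F} and \ref{pr:I}}\label{sec:eq}

\begin{proof}[Proof of Proposition \ref{pr:F}]
For small $s>0$, the map $\vec\rho\mapsto\vec\rho+sc(\vec\rho)$ sends $\{\vec\rho\in[0,1]^n:\sum_i\rho_i=\rho\}$ into itself. Brouwer's theorem gives existence.

Let $\vec\rho\in\F$. Summing $c_i$ over $\C_1\cup\dots\cup\C_\alpha$ shows that $\rho_i(1-\rho_j)=0$ for every edge $(i,j)$ between different classes. So $\vec\rho$ is also an equilibrium for the restriction of $q$ to each class. If $\rho_i=0$, then $c_i=0$ forces $\rho_j=0$ for every predecessor $j$ of $i$, so the class of $i$ is empty. Similarly, $\rho_i=1$ forces the class to be full. The edge from $\C_{\alpha+1}$ to $\C_\alpha$ shows that $\C_\alpha$ is full unless $\C_{\alpha+1}$ is empty.

It remains to compare two equilibria $\vec\rho,\vec r\in(0,1)^{\C_\alpha}$ of a single class. Let $S=\{i:\rho_i>r_i\}$. Along each edge leaving $S$, the flow $q(i,j)\rho_i(1-\rho_j)$ is strictly larger than for $\vec r$. Along each edge entering $S$, it is not larger. If $S$ were neither empty nor the whole class, we would get $\sum_{i\in S}[c_i(\vec\rho)-c_i(\vec r)]<0$, which is absurd. Hence $\vec\rho$ and $\vec r$ are equal or strictly ordered in all coordinates. This gives uniqueness and monotonicity. Continuity follows from monotonicity and $\sum_i\trho_i(\rho)=\rho$.
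\end{proof}

\begin{lemma}\label{le:char}
Let $\vec\rho\in[0,1]^n$. If $(\rho_i-\trho_i(k))(\rho_j-\trho_j(k))\ge0$ for all $k\in[0,n]$ and all edges $(i,j)$ of $q$, then $\vec\rho\in\F$.
\end{lemma}
\begin{proof}
For $i\in\C_\alpha$, write $\rho_i=\trho_i(k_i)$ with $k_i\in[n_{\alpha-1},n_\alpha]$. If an edge inside $\C_\alpha$ had $k_i\ne k_j$, any $k$ strictly between them would violate the hypothesis. So $k_i$ is constant on each class. The choice $k=n_\alpha$, with an edge from $\C_{\alpha+1}$ to $\C_\alpha$, shows that $\C_\alpha$ is full unless $\C_{\alpha+1}$ is empty. Hence $\vec\rho$ is a value of $\trho$.
\end{proof}

The next lemma is the combinatorial core of the argument of \cite{Lig76}.

\begin{lemma}\label{le:path}
Let $\eta,\xi$ take values in $\{0,\dots,K\}$ on distinct sites $x_0,\dots,x_p$, with $\eta(x_0)>\xi(x_0)$ and $\eta(x_p)<\xi(x_p)$. Allow a particle to move from $x_{m-1}$ to $x_m$
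\begin{itemize}
\item[(A)] in both configurations, if the move is possible in both;
\item[(B)] in $\eta$ only, if it is possible in $\eta$, and $\eta(x_{m-1})>\xi(x_{m-1})$ or $\eta(x_m)<\xi(x_m)$.
\end{itemize}
Then some finite sequence of moves decreases $\sum_m|\eta(x_m)-\xi(x_m)|$.
\end{lemma}
\begin{proof}
We use induction on $p$. If $p=1$, apply (B). Otherwise we may assume $\eta=\xi$ at interior sites, since if not a shorter path will do. If $x_1$ is not full, (B) moves the excess to $x_1$ and shortens the path. If $x_{p-1}$ is not empty, (B) moves the deficit to $x_{p-1}$. In the remaining case, let $x_m$ be the first interior site that is not full. Moves (A) into $x_m,x_{m-1},\dots,x_2$ make room at $x_1$.
\end{proof}

For $K=1$, these moves are exactly the effect of a ring under the basic coupling.

\medskip\noindent\textbf{The dynamics in one layer.}
Two distinct subsets of $W$ of equal size have opposite discrepancies, which are joined by a $q$-path. By Lemma \ref{le:path}, some finite sequence of rings merges the two subsets. By concatenation, a single sequence merges all subsets of each given size. Run the clocks of a layer from time $-t$ to $0$, as in coupling from the past \cite{PW}. As $t\to\infty$, the image of any $k$-subset converges to a random set $\Sigma(k)$, and $\Sigma(0)\subset\dots\subset\Sigma(n)$. Hence the law $\pi_k$ of $\Sigma(k)$ is the unique invariant law with $k$ particles. Likewise, the law of $(\Sigma(k),\Sigma(k'))$ is the unique invariant law of the coupled chain.

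The \emph{rank} of lane $i$ is the least $k$ with $i\in\Sigma(k)$. The set $\C_1\cup\dots\cup\C_\alpha$ is fixed by all rings, so it equals $\Sigma(n_\alpha)$. Thus the rank of $i\in\C_\alpha$ lies in $(n_{\alpha-1},n_\alpha]$.

Each of these values $k$ has positive probability. To see this, it suffices to show that the single discrepancy of $(\Sigma(k),\Sigma(k-1))$ can cross any edge $(i,i')$ of $\C_\alpha$. Follow a path from $i'$ to $i$ up to its first site that is not occupied in both configurations. This site carries a hole or the discrepancy, and rings in reverse order along the path bring it to $i'$. If it was a hole, one more ring on $(i,i')$ finishes the task.

The averaged process can now be built as follows. At a ring from $(z,i)$ to $(z',i)$, draw two independent ranks $r,r'$ of lane $i$, and move a particle if $\bar\eta(z)\ge r$ and $\bar\eta(z')<r'$. We couple two such processes by using the same clocks and ranks. This is the basic coupling applied to the sets $\Sigma$, so it creates no discrepancies. Here $D(z)=|\bar\eta(z)-\bar\xi(z)|$.

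\begin{lemma}\label{le:order}
Consider a shift-invariant stationary law for a coupled pair. For $L_h$, the two configurations are a.s.\ ordered on each lane. For $L^\kappa$ with $0<\kappa<\infty$, and for the averaged process, they are a.s.\ ordered.
\end{lemma}
\begin{proof}
Since $\E D(0)$ is constant in time, coalescences occur at rate zero. A prescribed finite sequence of rings and ranks inside a finite set, with no other ring touching that set, has positive probability. So a finite pattern from which such a sequence produces a coalescence has probability zero.

We use two further remarks. By Poincar\'e recurrence, a colour that occurs on a lane (or at all, for the averaged process) a.s.\ occurs there arbitrarily far in both directions. By Assumption \ref{ass}(i), the sums of elements of the support of $Q_i$ contain a half-line.

Therefore, if lane $i$ carries both colours, two opposite discrepancies are joined by a path along that lane. If lanes $i$ and $j$ carry opposite colours and a $q$-path leads from $i$ to $j$, two opposite discrepancies are joined by a path along lane $i$ followed by a path inside a layer. Lemma \ref{le:path} with $K=1$ settles the cases of $L_h$ and $L^\kappa$.

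For the averaged process, fix a lane $i\in\C_\alpha$. First couple $\bar\eta$ with the frozen configuration $\bar\xi\equiv n_{\alpha-1}$. If both colours occur, there is a $Q_i$-path from a blue site to a red site, with $\bar\eta=n_{\alpha-1}$ in between. Rings on lane $i$ with source rank $n_{\alpha-1}+1$ carry the excess along this path to a coalescence. So a.s.\ $\bar\eta\ge n_{\alpha-1}$ everywhere or $\bar\eta\le n_{\alpha-1}$ everywhere. As $\alpha$ is arbitrary, each of two coupled configurations takes its values in a single interval $[n_{\alpha-1},n_\alpha]$.

If the two intervals differ, the configurations are ordered. If they agree, subtract $n_{\alpha-1}$ from occupation numbers and ranks, and apply Lemma \ref{le:path} with $K=|\C_\alpha|$ along a $Q_i$-path. Move (A) is realized by the ranks $(1,K)$. The two cases of move (B) are realized by $(\eta(x_{m-1}),K)$ and $(1,\xi(x_m))$.
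\end{proof}

Write $A_lg=l^{-1}\sum_{z=1}^l\tau_zg$. Under a shift-invariant law, $g^*=\lim_lA_lg$ exists a.s. In particular the total density and the lane densities are well defined.

\begin{lemma}\label{le:product}
A shift-invariant measure that is invariant for $L_h$ is a mixture of the measures $\nu^{\vec\rho}$, $\vec\rho\in[0,1]^n$.
\end{lemma}
\begin{proof}
Lane densities are conserved, so by conditioning we may assume that they equal $\vec\rho$ a.s. Couple the measure with $\nu^{\vec\rho}$ and take a Ces\`aro limit in time. By Lemma \ref{le:order}, the two configurations are ordered on each lane. As their densities agree, they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:I}]
For $\kappa=0$, the result follows from Proposition \ref{pr:F}. Let $\kappa>0$. For $\kappa=\infty$ we argue with the averaged process, and then lift using the same independent copies of $\Sigma$ for all configurations. This preserves order and ergodicity.

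The total density is conserved. So each element of $\I_\kappa$ is a mixture of elements with a.s.\ constant density. Let $\mathcal R_\kappa$ be the set of densities of such elements, and let $\mu,\mu'\in\I_\kappa$ have a.s.\ densities $\rho\le\rho'$. Run the coupled process from $\mu\otimes\mu'$. By Lemma \ref{le:order}, any Ces\`aro limit is a coupling with $\eta\le\xi$. If $\rho=\rho'$, it follows that $\mu=\mu'$, and that the nonincreasing function $\E D_t(0)$ tends to $0$.

In this last case, $\E|g^*(\eta_t)-g^*(\xi_t)|\to0$ for local $g$. The clocks and ranks are mixing under shifts and independent of $\eta_0$. So the shift-invariant variable $g^*(\eta_t)$ is a.s.\ a function of $\eta_0$, and similarly for $\xi$. Thus $g^*(\eta_t)$ and $g^*(\xi_t)$ are independent, each with the law of $g^*$ under $\mu$. Hence $g^*$ is $\mu$-a.s.\ constant, and $\mu$ is ergodic.

Finally, let $\rho_m\in\mathcal R_\kappa$ converge monotonically to $\rho$. A weak limit of $\nu^\kappa_{\rho_m}$ lies in $\I_\kappa$ and has mean density $\rho$. By the ordered couplings, its density is a.s.\ on one side of $\rho$. So it equals $\rho$, and $\mathcal R_\kappa$ is closed.
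\end{proof}

\section{Proof of hydrodynamics: Theorem \ref{th:hydro}}\label{sec:hydro}

Fix $\kappa$, and write $G=G_\kappa$ and $\nu_\rho=\nu^\kappa_\rho$. Let $\ell(\eps)=1+1/\eps$. A sequence of pairs of positive numbers $(\eps,N)$ is \emph{admissible} if
\[
\eps\to\kappa,\qquad N/\ell(\eps)\to\infty .
\]
We omit the index of the sequence. For $\eps=\theta(N)/N$, the second condition amounts to $\theta(N)\to\infty$. We prove the theorem for processes with generator $L^\eps$ along any admissible sequence.

Clocks that cross a given bond ring at total rate at most $v$. So for an interval $I$ and $s\le t$,
\begin{equation}\label{enter}
\E\sum_{z\in I}D_t(z)\le\E\sum_{z\in I}D_s(z)+2v(t-s).
\end{equation}
A discrepancy moves by $y$ at rate at most $Q^*(y)$. The distance it travels by time $t$ is thus dominated by a compound Poisson variable $S_t$, with $S_t/t\to v$ in $L^1$. Since $2n\sum_{d\ge(v+1)t}\Prob(S_t\ge d)=o(t)$, we have, uniformly in $\eps$, $R$ and the initial configurations:
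\begin{equation}\label{far}
\parbox{0.82\textwidth}{the expected number of discrepancies that start at $|z|\ge R+(v+1)t$ and enter or jump over $[-R,R]$ by time $t$ is $o(t)$.}
\end{equation}

A \emph{height function} of $\eta$ is a map $h:\Z\to\R$ with $h(z)-h(z-1)=\bar\eta(z)$. It evolves by $h_t(z)=h_0(z)-J_t(z)$, where $J_t(z)$ is the net number of particles that have crossed the bond $(z,z+1)$. The process $J_t(z)-\int_0^t\tau_z\mathsf j(\eta_s)\,ds$ is a martingale with variance at most $vt$.

Given a rectangle $B\subset[0,\infty)\times\R$, a \emph{limit law} of a coupled pair is a weak limit point of
\[
\frac1{|B|}\iint_B\operatorname{Law}\big(\tau_{\lfloor Nx\rfloor}(\eta_{Nt},\xi_{Nt})\big)\,dt\,dx .
\]
The same definition applies to any number of coupled processes. Limit laws are shift-invariant.

The proof rests on three propositions. Each holds along any admissible sequence, with no conditions on the initial states other than those stated. Fix an integer $A\ge v+3$.

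\begin{proposition}[Local ordering]\label{pr:order}
Under any limit law, $\eta\le\xi$ or $\eta\ge\xi$ a.s., and both marginals belong to $\I_\kappa$.
\end{proposition}

\begin{proposition}[Macroscopic stability]\label{pr:stab}
If $\eta_0$ and $\xi_0$ agree outside $[-AN,AN]\times W$, then
\[
N^{-1}\Big[\sup_z\,(h^\eta_N-h^\xi_N)(z)-\sup_z\,(h^\eta_0-h^\xi_0)(z)\Big]^+\longrightarrow0\quad\text{in }L^2.
\]
\end{proposition}

\begin{proposition}[Affine barriers]\label{pr:barrier}
Let $\rho\in[0,n]$ and $\delta>0$. If $h_0(z)\le\rho z$ for $|z|\le(A+1)N$, then $\Prob\big(h_N(0)>(-G(\rho)+\delta)N\big)\to0$. The symmetric statement for lower bounds also holds.
\end{proposition}

We also use a classical fact \cite{CL,Ish,Kru,KR}. Extend $G$ to a Lipschitz function on $\R$, and let $U_0(x)=\int_0^xu_0$. Then $\partial_tU+G(\partial_xU)=0$ has a unique Lipschitz viscosity solution with datum $U_0$. Its derivative $u=\partial_xU$ belongs to $C([0,\infty);L^1_{\rm loc})$ and is the entropy solution of \eqref{law}.

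\begin{proof}[Proof of Theorem \ref{th:hydro}]
Take $h_0(0)=0$, and let $h^N(t,x)$ be a continuous interpolation of $N^{-1}h_{Nt}(Nx)$. Its slopes in $x$ lie in $[0,n]$, and its time increments are controlled by Poisson processes of rate $v$. So the sequence is tight for locally uniform convergence. Any limit $h$ is Lipschitz and satisfies $h(0,\cdot)=U_0$.

We claim that a.s., for all $t\ge0$, $s>0$, $x,a\in\R$ and $\rho\in[0,n]$,
\begin{equation}\label{cone}
h(t,y)\le a+\rho(y-x)\ \text{ for }|y-x|\le(A+2)s\quad\Longrightarrow\quad h(t+s,x)\le a-sG(\rho).
\end{equation}
For fixed parameters, consider the open event that the hypothesis holds strictly and the conclusion fails by more than $\delta$. Its probability for $h^N$ tends to $0$, by the Markov property and Proposition \ref{pr:barrier} applied to $(\eps,Ns)$. So it is null for $h$. Rational parameters and continuity give \eqref{cone}.

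Suppose that $\varphi$ is $C^1$ and that $h-\varphi$ has a local maximum equal to $0$ at $(t,x)$, with $t>0$. Then $\rho=\partial_x\varphi(t,x)\in[0,n]$. Apply \eqref{cone} between times $t-s$ and $t$, with $a=h(t,x)-s\,\partial_t\varphi(t,x)+o(s)$. Letting $s\to0$ gives $\partial_t\varphi+G(\partial_x\varphi)\le0$ at $(t,x)$. So $h$ is a viscosity subsolution, and by the lower barriers it is a supersolution. Hence $h^N\to U$ locally uniformly in probability. Summation by parts gives the stated convergence.

For continuity in $\kappa$, let $\eps_m\in(0,\infty)$ tend to $\kappa$, and start from a height function with $|h_0(z)-\rho z|\le n$. Apply Proposition \ref{pr:barrier} with the constant parameter $\eps_m$. We can choose $N_m\ge m\ell(\eps_m)$ so that $h_{N_m}(0)/N_m+G_{\eps_m}(\rho)\to0$ in probability. The sequence $(\eps_m,N_m)$ is admissible for $\kappa$, so $G_{\eps_m}(\rho)\to G_\kappa(\rho)$. The convergence is uniform because all fluxes are $v$-Lipschitz.
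\end{proof}

\subsection{Local ordering: proof of Proposition \ref{pr:order}}

\begin{lemma}\label{le:ode}
Let $\vec r$ solve $\vec r\,'=c(\vec r)$ with $\vec r(0)\in[0,1]^n$. Let $\mu_\sigma$ be the law at time $\sigma/\eps$ of the $L^\eps$ process started from $\nu^{\vec r(0)}$. For local $g$ and $T>0$, $\sup_{\sigma\le T}|\mu_\sigma(g)-\nu^{\vec r(\sigma)}(g)|\to0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
For shift-invariant couplings $\E D_t(0)$ is nonincreasing, so by approximation we may assume $\vec r(0)\in(0,1)^n$. Then $\vec r$ stays in a compact subset of $(0,1)^n$ up to time $T$.

Work first on the torus $\Z/K\Z$ with periodized kernels, and let $\nu_\sigma=\nu^{\vec r(\sigma)}$. Yau's inequality for the relative entropy (\cite{Yau}, \cite[Chapter 6]{KL}) reads
\[
\frac d{d\sigma}H(\mu_\sigma|\nu_\sigma)\le\mu_\sigma\big(\eps^{-1}L_h^*1+L_v^*1-\partial_\sigma\log\nu_\sigma\big),
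\]
with adjoints taken in $L^2(\nu_\sigma)$. Here $L_h^*1=0$. Set $x_i=(\eta^i(0)-r_i)/(r_i(1-r_i))$. Layer $0$ contributes $\sum_ic_i(\vec r)x_i$ to $\partial_\sigma\log\nu_\sigma$. Its contribution to $L_v^*1$ is
\[
\sum_{i,j}q(i,j)r_i(1-r_j)\Big[\frac{\eta^j(0)(1-\eta^i(0))}{r_j(1-r_i)}-\frac{\eta^i(0)(1-\eta^j(0))}{r_i(1-r_j)}\Big].
\]
The bracket equals $x_j-x_i+(r_j-r_i)x_ix_j$. So this contribution is $\sum_ic_i(\vec r)x_i+V_\sigma$, where
\[
V_\sigma=\sum_{i\ne j}q(i,j)r_i(1-r_j)(r_j-r_i)\,x_ix_j .
\]
The linear terms cancel, and the entropy grows at rate at most $K\mu_\sigma(V_\sigma)$.

Let $H_l$ be the relative entropy of the marginal on $l$ consecutive layers. Use superadditivity of entropy, and let $K\to\infty$ along multiples of $l$. For the process on $\Z$ we obtain
\begin{equation}\label{Hl}
H_l(\sigma)\le l\,Y(\sigma),\qquad Y(\sigma):=\int_0^\sigma|\mu_s(V_s)|\,ds .
\end{equation}
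Write $\eta^i$ for $\eta^i(0)$. By shift invariance,
\[
|\mu_s(V_s)|\le C\sum_i\mu_s\big((A_l\eta^i-r_i)^2\big)+C\sum_{i\neq j}\mu_s\big|A_l(\eta^i\eta^j)-A_l\eta^i\,A_l\eta^j\big|.
\]
Hoeffding's inequality gives $\nu_s(\exp[l(A_l\eta^i-r_i)^2])\le3$. By the entropy inequality and \eqref{Hl}, each term of the first sum is at most $Y(s)+2/l$.

As $\eps\to0$, limit points of $T^{-1}\int_0^T\mu_s\,ds$ are invariant for $L_h$. By Lemma \ref{le:product}, the time integral of the second sum is therefore at most $Cl^{-1/2}+o(1)$. Gronwall's lemma gives $\limsup_{\eps\to0}Y(T)\le Cl^{-1/2}$ for every $l$. So $Y(T)\to0$, and \eqref{Hl} with Pinsker's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:order}]
For a local function $g$ of the pair, the average over $B$ of the expectation of $L^\eps g$ is $O(1/N)$, where $L^\eps$ now denotes the coupled generator.

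\emph{Case $0<\kappa<\infty$.} A limit law is stationary for the coupled $L^\kappa$ process, and Lemma \ref{le:order} applies.

\emph{Case $\kappa=\infty$.} Dividing by $\eps$ shows that a limit law is invariant for the coupled $L_v$. So, given the totals, its layers are independent and distributed as $(\Sigma(\bar\eta(z)),\Sigma(\bar\xi(z)))$. If $g$ depends only on the totals, then $L_vg=0$, so $L_hg$ has mean zero. This says that the totals are stationary for the coupled averaged process. They are ordered by Lemma \ref{le:order}, and hence so are $\eta$ and $\xi$.

\emph{Case $\kappa=0$.} A limit law is stationary for the coupled $L_h$. On each lane, the two configurations are then ordered like their densities. By Lemma \ref{le:product}, the first marginal has the form $\int\nu^{\vec\rho}\lambda(d\vec\rho)$. Since $\F$ is totally ordered and the two marginals play the same role, it suffices to show that $\lambda(\F)=1$.

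Fix $\vec r\in\F$ and $T>0$, and let $I\subset\Z$ be the interval corresponding to $B$. Cut the time interval of $B$ into windows of microscopic length $T/\eps$. The remainder is negligible, because $\eps N\to\infty$. At the beginning of each window, start a new process $\zeta$ with law $\nu^{\vec r}$, driven by the same clocks as $\eta$. Let $\widetilde\mu$ be a limit of the law of $(\eta,\zeta)$, averaged over $I$ and over all windows. It is shift-invariant and stationary for the coupled $L_h$. Its first marginal is $\int\nu^{\vec\rho}\lambda(d\vec\rho)$, and its second is $\nu^{\vec r}$ by Lemma \ref{le:ode}.

Lane changes cause coalescences in layer $0$ at rate $\eps\chi$, where
\[
\chi=\sum_{i,j}q(i,j)\big[(\eta^i(0)-\zeta^i(0))(\eta^j(0)-\zeta^j(0))\big]^- .
\]
In one window, the expected number of discrepancies that are initially in $I$ or enter it is at most $n|I|+2vT/\eps$. Dividing by $T|I|$ gives $\widetilde\mu(\chi)\le n/T$.

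For $i\ne j$, each of the pairs $(\eta^i,\eta^j)$, $(\eta^i,\zeta^j)$, $(\zeta^i,\eta^j)$, $(\zeta^i,\zeta^j)$ evolves under $L_h$ as two independent lanes. By Lemma \ref{le:product}, its law under $\widetilde\mu$ is a mixture of product measures. So the spatial average of $(\eta^i-\zeta^i)(\eta^j-\zeta^j)$ is a.s.\ $(\rho_i-r_i)(\rho_j-r_j)$. Jensen's inequality yields
\[
\int\sum_{i,j}q(i,j)\big[(\rho_i-r_i)(\rho_j-r_j)\big]^-\,\lambda(d\vec\rho)\le n/T .
\]
Let $T\to\infty$, and let $\vec r$ range over a countable dense subset of $\F$. Lemma \ref{le:char} gives $\lambda(\F)=1$.
\end{proof}

\subsection{Macroscopic stability: proof of Proposition \ref{pr:stab}}

Set $\phi_t=h^\eta_t-h^\xi_t-\sup(h^\eta_0-h^\xi_0)-n$. This function is integer-valued, and $\phi_0\le-n$. Let $b_t(z)$ be the number of blue discrepancies in layer $z$. Assign to them the \emph{levels} $\phi_t(z-1)+m$, $1\le m\le b_t(z)$, and define
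\[
\Phi_t=\sum_z\sum_{m=1}^{b_t(z)}\big(\phi_t(z-1)+m\big)^+ .
\]
Then $\Phi_0=0$. Moreover, $\phi_t$ is negative near $-\infty$, and $\phi_t(z)\le\phi_t(z-1)+b_t(z)$. So every integer between $1$ and $\sup\phi_t$ is a level, and
\begin{equation}\label{Philow}
\Phi_t\ge\tfrac12\big[(\sup\phi_t)^+\big]^2 .
\end{equation}

A lane change leaves $\phi$ unchanged and does not increase $b$, so it does not increase $\Phi$. The same holds for a longitudinal ring that moves no discrepancy. Suppose now that a discrepancy jumps between the two end layers of an interval $I=[z_1,z_2]$. Levels outside $I$ are unaffected, as are $\phi(z_1-1)$ and $\phi(z_2)$. There are two cases.

\emph{$I$ contains only one colour.} If it is red, $I$ carries no levels. If it is blue, the levels in $I$ are exactly $\phi(z_1-1)+1,\dots,\phi(z_2)$, both before and after the jump. Thus $\Phi$ does not change.

\emph{$I$ contains both colours.} Each level in an interior layer changes by at most $1$. The two end layers carry at most $2n$ levels, and their number does not increase. All these levels, before and after the jump, lie within $n|I|$ of $\phi(z_1-1)$. Thus $\Phi$ increases by at most $n|I|+4n^2|I|\le5n^2|I|$.

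Let $E_{z,y}$ be the event that both colours occur in $[z-|y|,z+|y|]\times W$. We have shown that
\begin{equation}\label{Phiup}
\frac{\E\Phi_N}{N^2}\le5n^2\sum_y(|y|+1)Q^*(y)\,a_N(y),\qquad a_N(y)=\frac1{N^2}\int_0^N\E\sum_zD_s(z)\mathbf 1_{E_{z,y}}\,ds .
\end{equation}
There are $O(N)$ discrepancies, so $a_N(y)$ is bounded uniformly in $N$ and $y$. For fixed $y$, the sites $|z|\le(A+v+1)N$ contribute $o(1)$ to $a_N(y)$, by Proposition \ref{pr:order}. The other sites also contribute $o(1)$, because $\Prob(S_N>(v+1)N)\to0$. By dominated convergence, $\E\Phi_N=o(N^2)$. Together with \eqref{Philow}, this proves the proposition.\qed

\subsection{Affine barriers: proof of Proposition \ref{pr:barrier}}

\begin{lemma}\label{le:ref}
Let $\rho\in\mathcal R_\kappa$ and $T>0$. The law of the $L^\eps$ process started from $\nu_\rho$, averaged over the times $[0,T\ell(\eps)]$, converges to $\nu_\rho$ as $\eps\to\kappa$.
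\end{lemma}
\begin{proof}
For $\kappa=0$, this follows from Lemma \ref{le:ode}. For $0<\kappa<\infty$, it follows from the Trotter--Kato theorem.

Let $\kappa=\infty$. For a local function $g$ of the totals, $t\mapsto\E g(\bar\eta_t)$ is Lipschitz uniformly in $\eps$. So along a subsequence the laws of the totals converge to some $(\bar\mu_t)$. As in the proof of Proposition \ref{pr:order}, the limit of any time average of the full laws is the lift of the corresponding average of $\bar\mu_t$. Hence $\bar\mu_t(g)=\bar\mu_0(g)+\int_0^t\bar\mu_s(\bar Lg)\,ds$, where $\bar L$ generates the averaged process. Local functions form a core for $\bar L$, so this forward equation has a unique solution, namely $\bar\mu_t=\bar\mu_0$.
\end{proof}

We treat upper barriers; lower barriers are handled by exchanging the two processes in Proposition \ref{pr:stab}. Fix $\rho$ and $\delta$. Let $p(\eps,M)$ be the supremum of
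\[
\Prob\Big(\max_{|z|\le M}\big[h_M(z)-\rho z+MG(\rho)\big]>\delta M\Big)
\]
over all initial height functions with $h_0(z)\le\rho z$ for $|z|\le AM$. Steps one and two will show that
\begin{equation}\label{onestep}
\lim_{T\to\infty}\ \limsup_{\eps\to\kappa}\ p\big(\eps,\lceil T\ell(\eps)\rceil\big)=0 .
\end{equation}

\medskip\noindent\emph{Step one: a reference process.}
Let $\rho_1\le\rho\le\rho_2$ be the nearest points of $\mathcal R_\kappa$ on either side of $\rho$; they coincide if $\rho\in\mathcal R_\kappa$. Write $G(r)=ar+b$ on $[\rho_1,\rho_2]$.

If \eqref{onestep} fails, there are $T\to\infty$ and $\eps\to\kappa$ along which $p(\eps,M)$ stays bounded away from $0$, where $M=\lceil T\ell(\eps)\rceil$. For each $T$ we may take $\eps$ as close to $\kappa$ as we wish. By Lemma \ref{le:ref}, we can therefore arrange that the processes started from $\nu_{\rho_1}$ and $\nu_{\rho_2}$, averaged over $[0,M]$, converge to these same measures. The sequence $(\eps,M)$ is admissible.

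Take a shift-invariant coupling $\xi^{(1)}_0\le\xi^{(2)}_0$ of $\nu_{\rho_1}$ and $\nu_{\rho_2}$. Keep each particle of their difference independently, with the probability that produces a configuration $\xi_0$ of a.s.\ density $\rho$. With $h^\xi_0(0)=0$, we have $M^{-1}h^\xi_0(Mx)\to\rho x$ locally uniformly. We claim that, locally uniformly and in probability,
\begin{equation}\label{flat}
M^{-1}h^\xi_M(Mx)\longrightarrow\rho x-G(\rho).
\end{equation}

By Proposition \ref{pr:order} and $\xi^{(1)}\le\xi\le\xi^{(2)}$, each limit of the law of $\xi$ averaged over $[0,M]$ is a mixture of $\nu_{\rho_1}$ and $\nu_{\rho_2}$. Both are ergodic, and both give mean zero to $g=\mathsf j-a\bar\eta(0)-b$. Hence
\begin{equation}\label{block}
\lim_{l\to\infty}\limsup_M\frac1M\int_0^M\E|A_lg(\xi_s)|\,ds=0 .
\end{equation}
For $\varphi\in C_c^\infty(\R)$, let $X_t=M^{-2}\sum_z\varphi(\frac{z-at}M)h^\xi_t(z)$. Summation by parts gives
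\[
X_M-X_0=-M^{-2}\int_0^M\sum_z\varphi\Big(\frac{z-as}M\Big)\big[\tau_zg(\xi_s)+b\big]\,ds+o(1)
\]
in probability, the martingale term being $O(M^{-1/2})$ in $L^2$. By \eqref{block}, the right-hand side tends to $-b\int\varphi$. So $M^{-1}h^\xi_M(M(x+a))$ converges weakly to $\rho x-b$. Since slopes are bounded, this proves \eqref{flat}.

\medskip\noindent\emph{Step two: comparison.}
Let $\eta_0$ be any configuration with $h^\eta_0(z)\le\rho z$ for $|z|\le AM$. Let $\zeta_0$ agree with $\eta_0$ on $(-AM,AM]\times W$ and with $\xi_0$ elsewhere, and take $h_0^\zeta=h_0^\eta$ on $[-AM,AM]$. Then $\sup(h^\zeta_0-h^\xi_0)\le o(M)$. By Proposition \ref{pr:stab}, $\sup(h^\zeta_M-h^\xi_M)\le o(M)$ in probability.

For $|z|\le M$, the difference $|h^\eta_M(z)-h^\zeta_M(z)|$ is at most the number of discrepancies between $\eta$ and $\zeta$ that have crossed the bond $(z,z+1)$. By \eqref{far}, its maximum over these $z$ is $o(M)$ in probability. Together with \eqref{flat}, this gives $p(\eps,M)\to0$. This contradiction proves \eqref{onestep}.

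\medskip\noindent\emph{Step three: iteration.}
Now let $(\eps,N)$ be the given admissible sequence. Let $M=\lceil T\ell(\eps)\rceil$, with $T$ fixed below. For $k\ge0$ and $m\in\Z$, define
\[
w_k(m)=\max_{|z-mM|\le M}\big[h_{kM}(z)-\rho z+kMG(\rho)\big],\qquad Y_k(m)=w_{k+1}(m)-\max_{|m'-m|\le A}w_k(m').
\]
Given the past up to time $kM$, we have $Y_k(m)\le\delta M$ with probability at least $1-p(\eps,M)$. In all cases $Y_k(m)\le(n+|G(\rho)|)M+P$, where $P$ counts the rings across the bond $(mM,mM+1)$ during $[kM,(k+1)M]$. This is a Poisson variable with mean at most $vM$, independent of the past. By the Cauchy--Schwarz inequality,
\[
\E\big[e^{\beta Y_k(m)/M}\,\big|\,\text{past}\big]\le e^{\beta\delta}+C_\beta\,p(\eps,M)^{1/2},
\]
with $C_\beta$ independent of $M$ and $\eps$.

Choose $\beta$ with $e^{\beta\delta}\ge2(2A+1)$. By \eqref{onestep}, choose $T$ so that the right-hand side above is eventually at most $2e^{\beta\delta}$. Bounding a maximum of exponentials by their sum, we get
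\[
\E e^{\beta w_{k+1}(m)/M}\le e^{2\beta\delta}\max_{|m'-m|\le A}\E e^{\beta w_k(m')/M}.
\]
Let $K=\lfloor N/M\rfloor$, which tends to infinity. By hypothesis, $w_0(m)\le0$ for $|m|\le AK$. Therefore
\[
\Prob\big(w_K(0)>3\delta KM\big)\le e^{-\beta\delta K}\longrightarrow0 .
\]
The remaining time $N-KM$ is $o(N)$, and $\delta$ is arbitrary. This proves Proposition \ref{pr:barrier}.\qed

\section{Proof of local equilibrium: Theorem \ref{th:le}, parts (i) and (iii)}\label{sec:le}

A \emph{flat sequence of slope $k$} is an admissible sequence together with initial states whose density profile is the constant $k$. In this section, limit laws are taken over rectangles $[0,1]\times[-R,R]$.

\begin{lemma}\label{le:flat}
If $k$ is regular, every limit law of a flat sequence of slope $k$ equals $\nu_k$.
\end{lemma}
\begin{proof}
By Proposition \ref{pr:order}, a limit law has the form $\int\nu_\rho\,\lambda(d\rho)$. The convergence of heights in Theorem \ref{th:hydro} gives its mean density and its mean current, the currents being uniformly integrable by Poisson domination. Thus
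\begin{equation}\label{bary}
\int\rho\,\lambda(d\rho)=k,\qquad\int G(\rho)\,\lambda(d\rho)=G(k).
\end{equation}
Let $\mathcal G$ be the set of $k$ such that $\lambda=\delta_k$ for all flat sequences of slope $k$ and all their limit laws. It contains $0$ and $n$.

By removing particles or filling holes independently, we can couple a flat sequence monotonically with one of any smaller or larger slope. So if $k_1\le k$ and $k_1\in\mathcal G$, then $\lambda$ is supported in $[k_1,n]$, and symmetrically from above. With the first identity in \eqref{bary}, this shows that $\mathcal G$ is closed.

Let $(k_1,k_2)$ be a gap of $\mathcal G$. Suppose that $G$ is not affine on it. Then the convex hull of the graph of $G$ over $[k_1,k_2]$ has an extreme point $(k,G(k))$ with $k_1<k<k_2$. For this slope, $\lambda$ is supported in $[k_1,k_2]$, and \eqref{bary} forces $\lambda=\delta_k$. So $k\in\mathcal G$, a contradiction. Thus $G$ is affine on each gap, and $\mathcal G$ contains all regular densities.
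\end{proof}

\begin{lemma}\label{le:fixed}
Let $k$ be regular. Along a flat sequence of slope $k$, for local $g$,
\[
\E\Big|\frac1{2N}\sum_{|z|\le N}\tau_zg(\eta_N)-\nu_k(g)\Big|\longrightarrow0 .
\]
For two coupled flat sequences of slope $k$, $N^{-1}\E\sum_{|z|\le N}D_N(z)\to0$.
\end{lemma}
\begin{proof}
Let $\mu^\eps$ be a Ces\`aro limit of the $L^\eps$ process started from the Bernoulli measure with parameter $k/n$. It is stationary and shift-invariant. It can be approximated by time averages over arbitrarily long intervals, so Lemma \ref{le:flat} gives $\mu^\eps\to\nu_k$ as $\eps\to\kappa$.

Couple $\eta$ with a process $\xi$ started from $\mu^\eps$. A limit law of the pair is ordered and has both marginals equal to $\nu_k$, so $\eta=\xi$ under it. Hence there is a time $s\le N$ with $\E\sum_{|z|\le AN}D_s(z)=o(N)$. By \eqref{far}, $\E\sum_{|z|\le N}D_N(z)=o(N)$.

The second assertion follows by comparing both processes with the same $\xi$. The first follows because $\mu^\eps|A_lg-\nu_k(g)|\to\nu_k|A_lg-\nu_k(g)|$, which is small for large $l$.
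\end{proof}

\begin{proof}[Proof of Theorem \ref{th:le}(i)]
Recall that $u\in C([0,\infty);L^1_{\rm loc})$. So there is a sequence $\delta_m\to0$ such that, for a.e.\ $x$, the functions $y\mapsto u(t-\delta_m,x+\delta_my)$ converge in $L^1_{\rm loc}$ to the constant $u(t,x)$.

Fix such an $x$ with $u(t,x)$ regular. Restart the process at time $N(t-\delta_m)$, and view it around $Nx$ on the scale $\delta_mN$. By Theorem \ref{th:hydro}, every sufficiently fast choice $N=N_m\to\infty$ gives a flat sequence of slope $u(t,x)$. Lemma \ref{le:fixed} therefore yields
\[
\lim_{m\to\infty}\limsup_{N\to\infty}\E\Big|\frac1{2\delta_mN}\sum_{|z-Nx|\le\delta_mN}\tau_zg(\eta^N_{Nt})-\nu_{u(t,x)}(g)\Big|=0 .
\]
Integrating against $|\varphi(x)|\,dx$, and using the uniform continuity of $\varphi$, we obtain weak local equilibrium.
\end{proof}

The same argument applies to the second part of Lemma \ref{le:fixed}. Under the hypothesis of (i), any two coupled sequences with profile $u_0$ thus satisfy
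\begin{equation}\label{merge}
N^{-1}\E\sum_{|z|\le RN}D_{Nt}(z)\longrightarrow0\qquad\text{for every }R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:le}(iii)]
Let $g$ be local and nondecreasing. By attractiveness, $z\mapsto\E\,\tau_zg(\eta^N_{Nt})$ is monotone. Its value at $\lfloor Nx\rfloor$ thus lies between its averages over short macroscopic intervals on the two sides of $x$. These averages converge, by weak local equilibrium. The set $\mathcal R_\kappa$ is closed, and $\rho\mapsto\nu_\rho(g)$ is continuous on it by the ordered couplings. Shrinking the intervals gives the limit $\nu_{u(t,x)}(g)$. Such functions $g$ span all local functions.
\end{proof}

\section{Proofs of Theorem \ref{th:balance} and Theorem \ref{th:le}(ii)}\label{sec:balance}

Steps one to four treat Theorem \ref{th:balance}(a) and Theorem \ref{th:le}(ii) together. For the former, let $\mathcal K=[0,1]^n$ and let $\vec u$ solve \eqref{system}. For the latter, let $\mathcal K=\F$, $\vartheta=0$ and $\vec u=\trho(u)$.

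Let $\Theta_t$ be the flow of the field $\vartheta c$. In both cases, the law at time $Nt$ of the process started from $\nu^b$, $b\in\mathcal K$, converges to $\nu^{\Theta_tb}$, locally uniformly in $t$. This follows from Lemma \ref{le:ode} in the first case and from \eqref{P} in the second. For $a,b\in\R^n$, set
\[
E(a,b)=\sum_i|a_i-b_i|,\qquad F(a,b)=\sum_i\gamma_i|a_i-b_i|(1-a_i-b_i)=\sum_i\operatorname{sgn}(a_i-b_i)\,[f_i(a_i)-f_i(b_i)].
\]

\medskip\noindent\emph{Step one: entropy inequalities.}
Along a subsequence, the measures $dt\,dx\operatorname{Law}(\tau_{\lfloor Nx\rfloor}\eta^N_{Nt})$ converge vaguely to some $dt\,dx\,\mu_{t,x}$. Consider averages of $\mu_{t,x}$ over rectangles. In the first case they are invariant for $L_h$, because $\theta(N)/N\to0$, and Lemma \ref{le:product} applies. In the second case Proposition \ref{pr:order} applies. By Lebesgue differentiation,
\[
\mu_{t,x}=\int_{\mathcal K}\nu^a\,\lambda_{t,x}(da)\quad\text{for a.e. }(t,x).
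\]
We write $\langle\cdot\rangle$ for integration in $a$ against $\lambda_{t,x}$.

Fix $s\ge0$ and $b\in\mathcal K$. At time $Ns$, start a coupled process $\xi$ with law $\nu^b$, and take limits of the pair in the same way. By Lemma \ref{le:order} or Proposition \ref{pr:order}, in the limit each lane of $\eta$ is ordered with the same lane of $\xi$, according to their densities. The latter configuration has law $\nu^{\Theta_{t-s}b}$. So $D(0)$ has limiting mean $\langle E(a,\Theta_{t-s}b)\rangle$.

On an ordered lane, the current of discrepancies is the difference of the two particle currents, taken with the sign of the ordering. By the ergodic theorem, the total current of discrepancies has limiting mean $\langle F(a,\Theta_{t-s}b)\rangle$. Discrepancies are only transported or destroyed. Hence, for $0\le\psi\in C^\infty_c((s,\infty)\times\R)$,
\begin{equation}\label{ent1}
\iint\big[\langle E(a,\Theta_{t-s}b)\rangle\,\partial_t\psi+\langle F(a,\Theta_{t-s}b)\rangle\,\partial_x\psi\big]\,dt\,dx\ge0 .
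\end{equation}

On the other hand, fix $t$ and $a\in\mathcal K$, and put $a^\sigma=a-\sigma\vartheta c(a)$. For $0\le\psi\in C^\infty_c((0,\infty)\times\R)$ and $\vec u=\vec u(s,y)$,
\begin{equation}\label{ent2}
\iint\big[E(a^{t-s},\vec u)\,\partial_s\psi+F(a^{t-s},\vec u)\,\partial_y\psi+CE(a,\vec u)\,\psi\big]\,ds\,dy\ge0 .
\end{equation}
In the first case, this is Kru\v{z}kov's comparison inequality between $u_i$, whose source is $\vartheta c_i(\vec u)$, and the smooth solution $s\mapsto a_i^{t-s}$, whose source is $\vartheta c_i(a)$. In the second case it is the entropy inequality for \eqref{law}. Indeed, $E(\trho(k),\trho(u))=|k-u|$ and $F(\trho(k),\trho(u))=\operatorname{sgn}(k-u)[G_0(k)-G_0(u)]$.

\medskip\noindent\emph{Step two: doubling of variables.}
Let $0\le\varphi\in C_c^\infty((0,\infty)\times\R)$, and let $\omega_\delta$ be a standard mollifier supported in $(0,\delta)$. Take
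\[
\psi=\varphi(t,x)\,\omega_\delta(t-s)\,\omega_\delta(x-y).
\]
Integrate \eqref{ent1}, with $b=\vec u(s,y)$, over $(s,y)$. Integrate \eqref{ent2} against $\lambda_{t,x}(da)\,dt\,dx$, and add the two results.

Since $(a-\Theta_\sigma b)-(a^\sigma-b)=\sigma\vartheta[c(a)-c(b)]+O(\sigma^2)$, we have, for $0\le\sigma\le\delta$,
\[
|E(a,\Theta_\sigma b)-E(a^\sigma,b)|+|F(a,\Theta_\sigma b)-F(a^\sigma,b)|\le C\delta\,[E(a,b)+\delta].
\]
The factor $\delta$ compensates for the derivatives of $\omega_\delta$. Put $e(t,x)=\langle E(a,\vec u(t,x))\rangle$. Letting $\delta\to0$ gives
\[
\iint\big[e\,(\partial_t\varphi+C\varphi)+\langle F(a,\vec u(t,x))\rangle\,\partial_x\varphi\big]\,dt\,dx\ge0 .
\]
As $|F|\le vE$ on $\mathcal K\times\mathcal K$, Gronwall's lemma on cones yields, for a.e.\ $s<t$,
\begin{equation}\label{gron}
\int_{|x|\le R}e(t,x)\,dx\le\exp(Ct)\int_{|x|\le R+vt}e(s,x)\,dx .
\end{equation}

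\medskip\noindent\emph{Step three: the initial condition.}
Couple the local Gibbs state with $\xi_0\sim\nu^b$ through common uniform variables. For a bounded interval $I$, we then have $N^{-1}\E\sum_{z\in NI}D_0(z)\to\int_IE(\vec u_0,b)$. By \eqref{enter} and step one,
\[
\frac1\sigma\int_0^\sigma\!\!\int_I\langle E(a,\Theta_tb)\rangle\,dx\,dt\le\int_IE(\vec u_0,b)\,dx+2v\sigma .
\]
Let $\sigma\to0$, and approximate $\vec u_0$ by $\mathcal K$-valued step functions. This gives $\sigma^{-1}\int_0^\sigma\int_Ie\to0$. By \eqref{gron}, $e=0$ a.e. Thus $\lambda_{t,x}=\delta_{\vec u(t,x)}$, whatever the subsequence.

\medskip\noindent\emph{Step four: fixed times.}
Fix $t>0$, $b\in\mathcal K$ and a bounded interval $I$. Start $\xi$ from $\nu^b$ at time $N(t-\sigma)$. By \eqref{enter} and the previous steps,
\[
\limsup_NN^{-1}\E\sum_{z\in NI}D_{Nt}(z)\le\frac1\sigma\int_{t-\sigma}^t\int_IE\big(\vec u(s,x),\Theta_{s-t+\sigma}b\big)\,dx\,ds+2v\sigma .
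\]
The law of $\xi_{Nt}$ is shift-invariant and converges to the ergodic measure $\nu^{\Theta_\sigma b}$. Letting $\sigma\to0$, we obtain for local $g$
\[
\limsup_N\E\Big|N^{-1}\sum_{z\in NI}\tau_zg(\eta^N_{Nt})-|I|\,\nu^b(g)\Big|\le C_g\int_IE(\vec u(t,x),b)\,dx .
\]
Approximating $\vec u(t,\cdot)$ by step functions gives weak local equilibrium. This proves Theorem \ref{th:le}(ii) and Theorem \ref{th:balance}(a).

\medskip\noindent\emph{Step five: case (b) of Theorem \ref{th:balance}.}
Couple $\eta$ with a process $\zeta$ started from a local Gibbs state with lane profiles $\vec u_0$. Let $\eta',\zeta'$ have the same initial states and longitudinal clocks as $\eta,\zeta$, but no lane changes. Each flux $f_i$ is strictly concave or strictly convex. So \eqref{merge}, applied to each lane with $n=1$, shows that for every $\sigma>0$ the pair $(\eta',\zeta')$ has on average $o(N)$ discrepancies in $[-RN,RN]$ at time $N\sigma$.

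Each ring of a lane-change clock creates at most two discrepancies between $\eta$ and $\eta'$. Counting also those that enter through the boundary, their expected number in $[-RN,RN]$ at time $N\sigma$ is at most $C_R\sigma N$. The same holds for $\zeta$ and $\zeta'$. Hence the pair $(\eta,\zeta)$ satisfies
\[
\limsup_NN^{-1}\E\sum_{|z|\le RN}D_{N\sigma}(z)\le2C_R\,\sigma\qquad\text{for every }R.
\]
By \eqref{far}, the same bound holds at time $Nt$, with a constant that depends on $R$ and $t$ but not on $\sigma$. Letting $\sigma\to0$ transfers weak local equilibrium from $\zeta$ to $\eta$.\qed

\end{document}
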